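\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\RR{\mathbb{R}}
\newcommand\var{\mathrm{Var}}
\newcommand\un{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{The giant collision cluster of Kac's hard-sphere gas\\ and its fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kac's stochastic model of a gas of $n$ hard spheres, join two particles when they collide. For every non-degenerate initial velocity law with a Gaussian moment, we show that a unique giant cluster appears at a deterministic time. After that time its size, centred and divided by $\sqrt n$, converges as a process to a continuous non-degenerate Gaussian process. The gas need not be in equilibrium, and the collision rate has no cutoff.
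\end{abstract}

\section{Introduction}

Kac's model \cite{Kac} is the basic stochastic description of a spatially homogeneous dilute gas. It consists of $n$ particles whose velocities $v_1(t),\dots,v_n(t)\in\RR^3$ are initially independent with a common law $\mu_0$. For hard spheres, each pair $\{i,j\}$ collides at rate $|v_i-v_j|/n$, and the two velocities are then replaced by
\[
\frac{v_i+v_j}{2}\pm\frac{|v_i-v_j|}{2}\,\sigma ,
\]
where $\sigma$ is uniform on the unit sphere. Joining any two particles that have collided by time $t$ gives a growing graph, whose connected components are called \emph{clusters}.

Gabrielov, Keilis-Borok, Sinai and Zaliapin \cite{GKSZ} observed in simulations of billiards that a macroscopic cluster appears abruptly. Patterson, Simonella and Wagner described the transition formally through the Boltzmann equation \cite{PSW16}, and then through a coagulation equation for Kac's model with a general collision rate, hard spheres included \cite{PSW17}. Two rates can be treated exactly. If the rate is constant, the collision graph is the Erd\H{o}s--R\'enyi graph. If it is $|v_i-v_j|^2/n$, two clusters merge at a rate that is bilinear in their conserved masses, momenta and energies. Heydecker and Patterson \cite{HP} used this to couple the clusters with an inhomogeneous random graph, and proved a law of large numbers for the giant cluster.

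The fluctuations of giant components have their own history. For the Erd\H{o}s--R\'enyi graph, asymptotic normality at a fixed time goes back to Stepanov \cite{Stepanov} and Pittel \cite{Pittel}. Enriquez, Faraud and Lemaire \cite{EFL} proved convergence as a process, from the conditional moments of the infinitesimal increments of the giant. Gaussian limits are also known for the configuration model \cite{BR}, for inhomogeneous random graphs \cite{MS} and, at a fixed time, for some dependent graph processes such as the random $d$-process \cite{Seierstad}.

These results do not apply to hard spheres. Here the merging rate of two clusters depends on all their velocities, which keep changing through internal collisions. Edges are therefore not independent, one extra collision may suppress later ones, and the rates are unbounded. To our knowledge, neither the law of large numbers nor the fluctuations of the giant cluster had been established for this model. We prove both.

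Let $\cC_i(t)$ be the cluster of particle $i$ at time $t$, and let $L_n(t)=\max_i|\cC_i(t)|$. We write whp for ``with probability tending to $1$ as $n\to\infty$''.

\begin{thm}\label{main}
Assume that $\mu_0$ is not a Dirac mass and that $\int e^{a|v|^2}\mu_0(dv)<\infty$ for some $a>0$. There exist $t_c\in(0,\infty)$, a continuous function $\theta:(t_c,\infty)\to(0,1]$ and a continuous centred Gaussian process $(X(t))_{t>t_c}$, with $\var X(t)>0$ for every $t$, such that the following hold.
\begin{enumerate}
\item[(i)] If $t<t_c$, then $L_n(t)/n\to0$ in probability.
\item[(ii)] If $t_c<t_0<t_1$, then whp, for all $t\in[t_0,t_1]$, exactly one cluster has more than $n^{1/100}$ particles.
\item[(iii)] If $t_c<t_0<t_1$, then, in distribution for the Skorohod topology,
\[
\Big(\frac{L_n(t)-n\theta(t)}{\sqrt n}\Big)_{t\in[t_0,t_1]}\longrightarrow (X(t))_{t\in[t_0,t_1]} .
\]
\end{enumerate}
\end{thm}

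The exponent $1/100$ is only a convenient choice. Both $t_c$ and $\theta$ are defined through survival probabilities of a branching process, see \eqref{deftc} and \eqref{deftheta}. We do not obtain a closed formula for the covariance of $X$.

Section \ref{heur} explains the argument informally. In Section \ref{repr} we cut the collision rate off at a level $R$ and describe the increments of the giant cluster, with constants that grow at most exponentially in $R$. For fixed $R$, the finite dimensional distributions are treated in Section \ref{fdd} and tightness in Section \ref{tight}. Section \ref{cutoff} removes the cutoff and concludes. The estimates on velocities are in Appendix \ref{rare}, and the main estimate on the non-giant clusters is proved in Appendix \ref{explo}.

\section{Heuristic}\label{heur}

Let $S_a$ be the size of the cluster of $a$ if $a$ is outside the giant, and $0$ otherwise. A collision between $a$ and a particle $b$ of the giant increases $L_n$ by $S_a$. Over a short time $h$, the increment of $L_n$ thus has conditional mean $hA$ and conditional variance $hQ$, where
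\[
A=\frac1n\sum_{b\in\text{giant}}\sum_a|v_a-v_b|\,S_a,\qquad
Q=\frac1n\sum_{b\in\text{giant}}\sum_a|v_a-v_b|\,S_a^2 .
\]
The rescaled fluctuation should then satisfy
\[
dX_n\approx \frac{A-\E A}{\sqrt n}\,dt+\sqrt{Q/n}\;dB
\]
for a Brownian motion $B$. When the rate is constant, this closes into a linear equation for $X_n$ \cite{EFL}. For hard spheres it does not, because $A$ involves the joint distribution of velocities and cluster sizes. Still, the orders of magnitude $\var A=O(n)$ and $Q\asymp n$ are enough for tightness and for a positive variance. Gaussianity comes from a second martingale, obtained by revealing the randomness one particle at a time.

All this requires moment bounds on $S_a$. To get them, we explore a cluster and follow the conditional probability that the exploration dies out. This is a martingale, and its square root drifts down in proportion to the number of particles met. A long exploration is therefore unlikely to die.

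The exploration needs bounded rates. With rates bounded by $R$, every constant in the proof is at most $e^{CR}$. Passing from $R$ to $R+1$ affects a proportion of order $e^{-cR^2}$ of the particles. The second effect beats the first, so the cutoff can be raised one unit at a time.

\section{A representation of the evolution of the giant cluster}\label{repr}

\subsection{Graphical construction and cutoff}

Fix $T\geq1$. The particles carry independent blocks $\omega_1,\dots,\omega_n$. The block $\omega_i$ consists of $v_i(0)$ and of a Poisson set of \emph{rings} $(s,j,u,\sigma)$, with intensity $\frac12\,ds\,du$ on $[0,T]\times\RR_+$, where $j\in\{1,\dots,n\}$ and $\sigma$ are uniform. Such a ring joins $i$ to $j$, and is ignored if $j=i$. It is a collision, with direction $\sigma$, if $u\leq|v_i(s-)-v_j(s-)|$. This constructs Kac's process, since conservation of energy leaves only finitely many relevant rings.

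For an integer $R\geq1$, the \emph{$R$-system} is obtained by keeping only the rings with $u\leq R$. Each pair then rings at rate $R/n$ and collides at rate $(|v_i-v_j|\wedge R)/n$. Set $R_n=\lceil(\log n)^{2/3}\rceil$. By Lemma \ref{fast},
\begin{equation}\label{same}
\text{whp the $R_n$-system coincides with Kac's process on $[0,T]$.}
\end{equation}

We always assume that $R\leq R_n$ and that $n$ is large. The constants $C,c>0$ depend on neither $n$ nor $R$, and \emph{$\Lambda$ stands for a quantity of the form $e^{CR}$}. All three may change from line to line. Note that $\Lambda=n^{o(1)}$.

The \emph{backward cone} of $(i,s)$ is the set of particles from which $i$ can be reached along rings with increasing times smaller than $s$. Forward cones are defined in the same way. As in \cite{GM}, the backward cone determines the trajectory of $i$ before time $s$. The size of a cone is dominated by that of a Yule process of rate $R$ at time $T$, that is, by a geometric variable with mean $e^{RT}$.

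The local limit of the $R$-system is a Galton--Watson tree. Each vertex has an initial velocity with law $\mu_0$, and rings at rate $R$ with new vertices, with uniform marks $u\in[0,R]$ and $\sigma$. Cones are finite, so the dynamics is well defined on this tree. Let $\mu_t^R$ be the law of the velocity of the root, and let $\cC^R(t)$ be its cluster. The usual coupling of a sparse graph with its tree gives two facts.
\begin{enumerate}
\item[(F1)] Outside an event of probability $\Lambda/n$, the trajectories of two given particles can be coupled with those of the roots of two independent trees.
\item[(F2)] For fixed $R$ and $k$, the pairs $(v_i(t),|\cC_i(t)|\wedge k)$, $i=1,2$, converge in total variation to two independent copies of the corresponding pair for the root. In particular, empirical averages of bounded functions of these pairs converge in probability.
\end{enumerate}
We define
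\begin{equation}\label{deftc}
\theta^R(t)=\P(|\cC^R(t)|=\infty),\qquad t_c=\inf\{t:\ \liminf_{R\to\infty}\theta^R(t)>0\}.
\end{equation}
We check in Section \ref{critical} that $0<t_c<\infty$.

Until then we fix $t_c<t_*<t_-<t_0<T$, with $T\geq t_1$, and we prove (ii) and (iii) on $[t_0,T]$. Choose $R_0$ and $\theta_0>0$ such that $\theta^R(t_*)\geq\theta_0$ for $R\geq R_0$. Unless stated otherwise, $R\geq R_0$. Let $\nu_s$ be the law of the velocity of the root at time $s$, restricted to the event $\{|\cC^R(s)|=\infty\}$. Lemma \ref{spread} gives
\begin{equation}\label{visible}
\int(|x-y|\wedge1)\,\nu_s(dy)\geq\frac{\theta_0^2}{8T}\qquad\text{for all } x\in\RR^3,\ s\in[t_*,T].
\end{equation}

\subsection{Small clusters}

As in \cite{Pittel,BR}, we study the giant through its complement. Let $k_n=\lfloor n^{1/100}\rfloor$, and call a cluster \emph{small} if it has at most $k_n$ particles. In the $R$-system, let $S_i(t)=|\cC_i(t)|$ if this cluster is small and $S_i(t)=0$ otherwise. Set
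\[
N(t)=\#\{i:\ S_i(t)>0\},\qquad X_n^R(t)=\frac{\E N(t)-N(t)}{\sqrt n}.
\]

\begin{prop}\label{small}
The following hold uniformly in $R_0\leq R\leq R_n$ and $t\in[t_-,T]$.
\begin{enumerate}
\item[(a)] $\P(S_1(t)\geq k)\leq e^{-(k-1)/\Lambda}+n^{-0.99}$ for all $k\geq1$. In particular $\E S_1(t)^{32}\leq\Lambda$.
\item[(b)] $|\E N(t)-n(1-\theta^R(t))|\leq n^{0.1}$.
\item[(c)] There is $\alpha\geq1/\Lambda$ such that whp, at all times in $[t_-,T]$, every cluster that is not small has at least $\alpha n$ particles.
\end{enumerate}
\end{prop}

The proof is given in Appendix \ref{explo}.

\begin{cor}\label{unique}
In the $R_n$-system, whp there is at most one non-small cluster at every time in $[t_0,T]$.
\end{cor}

\begin{proof}
On the event in (c), a merger of two small clusters after time $t_-$ gives a small cluster, because $2k_n<\alpha n$. So every non-small cluster contains one of the at most $1/\alpha$ non-small clusters present at time $t_-$. Apply Lemma \ref{sprinkle} to the pairs of these clusters, on $(t_-,t_0]$, with $\rho=n^{-1/2}$. Since $\alpha=n^{-o(1)}$, whp they have all merged by time $t_0$.
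\end{proof}

\subsection{The increments}

Let $\Gamma_{ab}(s)$ be the amount by which $N$ would decrease if $a$ and $b$ collided at time $s$. It is determined by the small clusters containing $a$ or $b$, and $0\leq\Gamma_{ab}\leq S_a+S_b$. Put
\[
A(s)=\frac1n\sum_{a<b}(|v_a-v_b|\wedge R)\,\Gamma_{ab},\qquad
Q(s)=\frac1n\sum_{a<b}(|v_a-v_b|\wedge R)\,\Gamma_{ab}^2 .
\]
Compensating the jumps of $N$, we get for $t_-\leq s\leq t\leq T$
\begin{equation}\label{decomp}
X_n^R(t)-X_n^R(s)=\frac1{\sqrt n}\int_s^t\big(A(r)-\E A(r)\big)\,dr+\frac{M(t)-M(s)}{\sqrt n}.
\end{equation}
Here $M$ is a martingale in the time filtration, with jumps at most $2k_n$, and $d\langle M\rangle=Q\,dt$.

To bound variances we resample one block. Let $\omega'$ be an independent copy of $\omega$. If $F$ is a function of $\omega$, write $F^{(i)}$ for its value when $\omega_i$ is replaced by $\omega_i'$. The \emph{ring graph} has one edge for each ring of $\omega$ or $\omega'$ with $u\leq R+1$. Let $U_i$ be the set of particles that can be reached in this graph, along increasing times, from $i$ or from a neighbour of $i$.

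By induction over the rings, in the $R$-system and in the $(R+1)$-system, the replacement changes no trajectory outside $U_i$. It creates or removes a collision only if both particles are in $U_i$. Hence \emph{the clusters that avoid $U_i$ are the same before and after the replacement}.

\begin{lem}\label{transport}
Let $f_1,\dots,f_n\geq0$ be functions of $\omega$, compatible with relabelling of the particles. For $1\leq r\leq8$,
\[
\Big\|\sum_{a\in U_i}\big(f_a+f_a^{(i)}\big)\Big\|_r\leq\Lambda\,\|f_1\|_{4r}.
\]
\end{lem}

\begin{proof}
Let $V=\#\{i:1\in U_i\}$. Every particle counted by $V$ lies in the backward cone of $(1,T)$ in the ring graph, or is adjacent to it. By comparison with the tree, each fixed moment of $|U_i|$ and of $V$ is at most $\Lambda$. By exchangeability,
\[
\E\sum_{a\in U_i}f_a^{2r}=\E[Vf_1^{2r}]\leq\Lambda\|f_1\|_{4r}^{2r}.
\]
Now use $(\sum_{U_i}f_a)^r\leq|U_i|^{r-1/2}(\sum_{U_i}f_a^{2r})^{1/2}$ and the Cauchy--Schwarz inequality. Exchanging $\omega_i$ and $\omega_i'$ preserves $U_i$, which gives the same bound for $f^{(i)}$.
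\end{proof}

At a given time $t\in[t_-,T]$, let $H_i=\sum_{a\in U_i}(1+S_a+S_a^{(i)})$. Lemma \ref{transport} and Proposition \ref{small}(a) give
\begin{equation}\label{Hi}
|N-N^{(i)}|\leq H_i,\qquad\|H_i\|_8\leq\Lambda .
\end{equation}

\begin{lem}\label{moments}
Uniformly in $t\in[t_-,T]$,
\[
\var N(t)\leq\Lambda n,\qquad \E A(t)\leq\Lambda n,\qquad\var A(t)\leq\Lambda n,\qquad\E Q(t)^2\leq\Lambda n^2 .
\]
Moreover, for fixed $R$ and $t$, $\liminf_n\E Q(t)/n\geq1/\Lambda$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{Hi} and the Efron--Stein inequality $\var F\leq\frac12\sum_i\E(F-F^{(i)})^2$. The bounds on $\E A$ and $\E Q^2$ follow from $A\leq R\sum_aS_a$ and $Q\leq2R\sum_aS_a^2$.

Let $W_i$ be the union of $U_i$ and of the small clusters that meet $U_i$ before or after the replacement. Then $|W_i|\leq H_i$, and $S_a,S_a^{(i)}\leq H_i$ for $a\in W_i$. A term of $A$ changes only if $a$ or $b$ is in $W_i$. With $\bar S=\frac1n\sum_bS_b$, this gives
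\[
|A-A^{(i)}|\leq RH_i\big(2H_i+\bar S+\bar S^{(i)}\big).
\]
The right-hand side has $L^2$ norm at most $\Lambda$, so Efron--Stein applies again.

Finally, $\Gamma_{ab}=1$ when $a$ is isolated and $b$ is in a non-small cluster. By (F2) and Proposition \ref{small}(a), these two events and the two velocities converge jointly to their analogues for two independent trees, with ``infinite'' in place of ``non-small''. The root is isolated with probability at least $e^{-RT}$. So \eqref{visible} yields $\liminf\E Q/n\geq e^{-RT}\theta_0^2/(8T)$.
\end{proof}

\section{Convergence of the finite dimensional distributions}\label{fdd}

In this section $R\geq R_0$ is fixed. We follow the martingale method for stabilizing functionals \cite{PY}.

\begin{prop}\label{fddprop}
The finite dimensional distributions of $X_n^R$ on $[t_0,T]$ converge, together with their covariances, to those of a centred Gaussian process $X^R$. Moreover $\var X^R(t)\geq1/\Lambda$.
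\end{prop}

\begin{proof}
Let $F$ be a linear combination of finitely many values of $N$. Put $\Delta_i=F-F^{(i)}$ and $d_i=\E[\Delta_i\mid\omega_1,\dots,\omega_i]$. The $d_i$ are martingale differences with sum $F-\E F$, and their fourth moments are bounded by \eqref{Hi}. By the martingale central limit theorem \cite[Theorem 3.2]{HH}, it suffices to show that $\frac1n\sum_id_i^2$ converges in $L^1$ to a constant. This constant is then also the limit of $\var F/n$.

\emph{Localization.} Define $\Delta_i^k$ like $\Delta_i$, with a fixed threshold $k$ in place of $k_n$. Apply Lemma \ref{transport} to $f_a=S_a\un_{\{S_a>k\}}$. With Proposition \ref{small}(a), it shows that $\limsup_n\|\Delta_i-\Delta_i^k\|_2\to0$ as $k\to\infty$.

Consider the particles within distance $k$ of $U_i$ in the ring graph, together with their backward cones. Their rings and initial velocities determine $\Delta_i^k$. They form a connected set containing $i$, whose size is tight in $n$. Let $\tilde\Delta_i=\Delta_i^k$ if this size is at most $K$, and $\tilde\Delta_i=0$ otherwise. Then $\tilde\Delta_i$ is a bounded function of the marked ball of radius $K+1$ around $i$. For large $k$, and then large $K$, $\limsup_n\|\Delta_i-\tilde\Delta_i\|_2$ is as small as we wish.

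Let $\tilde d_i=\E[\tilde\Delta_i\mid\omega_1,\dots,\omega_i]$. Since
\[
\E|d_i^2-\tilde d_i^2|\leq\|\Delta_i-\tilde\Delta_i\|_2\,\big(\|\Delta_i\|_2+\|\tilde\Delta_i\|_2\big),
\]
it is enough to show that $\frac1n\sum_i\tilde d_i^2$ converges in $L^2$ to a constant.

\emph{Law of large numbers.} Let $i\neq j$. Let $Y^1,Y^2$ be copies of $(\omega,\omega')$ that share $\omega_1,\dots,\omega_i$ with $\omega$. Let $Y^3,Y^4$ be copies that share $\omega_1,\dots,\omega_j$ with $\omega$. All their other blocks are independent. Then
\[
\E\tilde d_i^2=\E\big[\tilde\Delta_i(Y^1)\tilde\Delta_i(Y^2)\big],\qquad
\E\big[\tilde d_i^2\tilde d_j^2\big]=\E\big[\tilde\Delta_i(Y^1)\tilde\Delta_i(Y^2)\tilde\Delta_j(Y^3)\tilde\Delta_j(Y^4)\big].
\]
The rings of all these blocks form a sparse random graph. Mark each ring by its parameters and by the block it belongs to. In the ball around $i$, mark each particle by its initial velocities and by whether its label is at most $i$. Do the same around $j$.

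If $i/n\to x$ and $j/n\to y$, the two marked balls converge in total variation to independent marked Galton--Watson trees. Hence $\E\tilde d_i^2\to\gamma(x)$ and $\E[\tilde d_i^2\tilde d_j^2]\to\gamma(x)\gamma(y)$ for some bounded function $\gamma$. By dominated convergence, $\frac1n\sum_i\tilde d_i^2\to\int_0^1\gamma$ in $L^2$.

\emph{Lower bound on the variance.} Use \eqref{decomp} with $s=t-h$, where $h\leq t_0-t_-$. The increment of $M$ is orthogonal to $X_n^R(t-h)$. So Lemma \ref{moments} and Fatou's lemma give
\[
\|X^R(t)\|_2\geq\sqrt{h/\Lambda_1}-\Lambda_2h ,
\]
with $\Lambda_1,\Lambda_2$ of the form $e^{CR}$. Take $h=\min\big(t_0-t_-,\,1/(4\Lambda_1\Lambda_2^2)\big)$.
\end{proof}

\section{Tightness}\label{tight}

Divide $[t_0,T]$ into $m$ equal cells. Let $w_m(f)$ be the largest value of $|f(t)-f(s)|$, where $s$ is the left end of a cell and $t$ is in that cell.

\begin{lem}\label{modulus}
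For all $m\geq1$ and $R_0\leq R\leq R_n$,
\[
\E\,w_m(X_n^R)^2\leq\Lambda\Big(\frac1{\sqrt m}+\frac{k_n^2\sqrt m}{n}\Big).
\]
\end{lem}

\begin{proof}
We bound the two terms of \eqref{decomp}. For the first one, the Cauchy--Schwarz inequality and a sum over the cells give the contribution $\frac{T}{mn}\int_{t_0}^T\var A(r)\,dr\leq\Lambda/m$.

For the second one, Burkholder's inequality states that a martingale started at $0$, with jumps at most $b$, satisfies $\E\sup|M|^4\leq C(\E\langle M\rangle^2+b^4)$. On one cell this is at most $\Lambda(n^2/m^2+k_n^4)$, by Lemma \ref{moments}. Summing over the cells gives $\E\,w_m(M/\sqrt n)^4\leq\Lambda(1/m+mk_n^4/n^2)$, and we take the square root.
\end{proof}

For fixed $R$, let $n\to\infty$ and then $m\to\infty$ in this bound. It follows that $(X_n^R)_n$ is tight and that its limit points are continuous. With Proposition \ref{fddprop}, $X^R$ has a continuous version and
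\begin{equation}\label{fixedR}
X_n^R\longrightarrow X^R\quad\text{in distribution on }[t_0,T].
\end{equation}

\section{Removal of the cutoff}\label{cutoff}

\subsection{Two consecutive cutoffs}

We write $\eps_R$ for any quantity of the form $C(e^{-cR^2}+n^{-c})$. For $R\leq R_n$, a positive power of $\eps_R$ multiplied by $\Lambda$ is again at most some $\eps_R$. A similar balance between a velocity cutoff and tail bounds is used for the Boltzmann equation in \cite{FM}.

Call a particle a \emph{source} if, in the $(R+1)$-system, it takes part in a collision with mark $u>R$. Let $D$ be the union of the forward cones of the sources, started at time $0$, in the $(R+1)$-system. A ring that is a collision in only one of the two systems has both its particles in $D$. So the clusters that avoid $D$ are the same in both systems.

By Lemma \ref{fast} and (F1), particle $1$ is a source with probability at most
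\[
\int_0^T\P(|v_1(s)-v_2(s)|>R)\,ds\leq\eps_R .
\]
By exchangeability, $\P(1\in D)$ is at most the expected size of the forward cone of $1$ on the event that $1$ is a source. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{D}
\P(1\in D)\leq\eps_R .
\end{equation}
This holds for all $1\leq R<R_n$ and does not use that $T>t_c$.

\begin{lem}\label{step}
Let $R_0\leq R<R_n$, and let $N^R$ denote $N$ in the $R$-system. Then
\[
\sup_{t\in[t_0,T]}\frac{|\E N^{R+1}(t)-\E N^R(t)|}{n}\leq\eps_R,\qquad
\Big\|\sup_{t\in[t_0,T]}\big|X_n^{R+1}(t)-X_n^R(t)\big|\Big\|_2\leq\eps_R .
\]
\end{lem}

\begin{proof}
Fix $t$ and let $G=N^{R+1}(t)-N^R(t)$. Let $f_a$ be the indicator that, in one of the two systems, $a$ belongs to a small cluster that is not a cluster of the other system. Such a cluster meets $D$. By exchangeability, \eqref{D} and Proposition \ref{small}(a),
\[
\E f_1\leq\E\big[(S_1^R+S_1^{R+1})\un_{\{1\in D\}}\big]\leq\eps_R .
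\]
Since $|G|\leq\sum_af_a$, the first bound follows.

The difference $N-N^{(i)}$ depends only on the small clusters that meet $U_i$, before and after the replacement. If $f_a=f_a^{(i)}=0$ for all $a\in U_i$, these clusters are the same in the two systems, and so $G=G^{(i)}$. By Lemma \ref{transport} with $r=1$, this fails with probability at most $\eps_R$. Also $\|G-G^{(i)}\|_4\leq\Lambda$ by \eqref{Hi}. The Cauchy--Schwarz and Efron--Stein inequalities now give
\[
\E\big(X_n^{R+1}(t)-X_n^R(t)\big)^2=\frac{\var G}{n}\leq\eps ,
\]
where $\eps$ is of the form $\eps_R$ and does not depend on $t$. We may assume that $\eps\geq n^{-1/2}$.

Take $m=\lceil\eps^{-1/2}\rceil$. Use the last bound at the endpoints of the $m$ cells, and Lemma \ref{modulus} inside the cells:
\[
\E\sup_t\big|X_n^{R+1}(t)-X_n^R(t)\big|^2\leq C(m+1)\eps+\Lambda\big(\eps^{1/4}+n^{-1/2}\big).
\]
The right-hand side is at most some $\eps_R$.
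\end{proof}

\subsection{Proof of (ii) and (iii)}

Let $n\to\infty$ in the first bound of Lemma \ref{step} and use Proposition \ref{small}(b). We get $|\theta^{R+1}-\theta^R|\leq Ce^{-cR^2}$ on $[t_0,T]$. Therefore
\begin{equation}\label{deftheta}
\theta(t)=\lim_{R\to\infty}\theta^R(t)\geq\theta_0
\end{equation}
exists, and the convergence is uniform on $[t_0,T]$. Each $\theta^R$ is Lipschitz there, because $\E A\leq\Lambda n$, so $\theta$ is continuous. Since $R_n^2/\log n\to\infty$, we also have, uniformly in $t$,
\begin{equation}\label{mean}
\E N^{R_n}(t)=n(1-\theta(t))+O(n^{0.1}).
\end{equation}

Summing the second bound of Lemma \ref{step} gives, for $R\leq R'\leq R_n$,
\[
\Big\|\sup_t\big|X_n^{R'}(t)-X_n^R(t)\big|\Big\|_2\leq Ce^{-cR^2}+CR_nn^{-c}.
\]
With \eqref{fixedR}, this shows that the laws of the $X^R$ form a Cauchy sequence for the Prohorov metric on $C[t_0,T]$. Their limit is the law of a continuous centred Gaussian process $X$. Taking $R'=R_n$ and applying \cite[Theorem 3.2]{Bill}, we obtain $X_n^{R_n}\to X$ in distribution. Moreover, by Proposition \ref{fddprop},
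\[
\|X(t)\|_2\geq\|X^R(t)\|_2-Ce^{-cR^2}\geq e^{-CR}-Ce^{-cR^2},
\]
which is positive for large $R$.

In particular $N^{R_n}(t_0)/n\to1-\theta(t_0)<1$ in probability, so whp a non-small cluster exists at time $t_0$. Together with Corollary \ref{unique} and \eqref{same}, this proves (ii). It also shows that whp $L_n=n-N^{R_n}$ on the whole of $[t_0,T]$. Now (iii) follows from \eqref{mean}. The limits obtained on different intervals are consistent, so they define $X$ on $(t_c,\infty)$.

\subsection{The critical time}\label{critical}

\paragraph*{Proof of (i).}
Let $t<t'<t_c$ and $T\geq t'$. Suppose that $L_n(t)/n$ does not tend to $0$ in probability. Then there is $\beta>0$ such that, along a subsequence, $\liminf_n\P(|\cC_1(t)|\geq k)\geq5\beta$ for every $k$. By \eqref{same}, this also holds in the $R_n$-system. Set $\rho=\beta^2/(16T)$, and fix $k\geq2$ such that
\[
\frac{\log2}{k}<\frac{\rho\beta^2(t'-t)}{2}.
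\]

The event $\{|\cC_1(t)|\geq k\}$ can differ between the $R$-system and the $(R+1)$-system only if, in one of them, the cluster of $1$ has fewer than $k$ particles and meets $D$. This has probability at most $2k\,\P(1\in D)$. Summing \eqref{D} and using (F2), we find that $\P(|\cC^R(t)|\geq k)\geq4\beta$ for all large $R$.

Fix such an $R$. By (F2), whp at least $3\beta n$ particles lie in clusters of size at least $k$ at time $t$. Suppose that no cluster has $\beta n$ particles at time $t'$. Then those clusters can be split into two groups, each with at least $\beta n$ particles, that do not collide with each other during $(t,t']$. There are at most $2^{n/k}$ splittings. By Lemma \ref{sprinkle}, this event has probability at most $1/4+o(1)$.

So, with probability at least $1/2$, the $R$-system has a cluster of at least $\beta n$ particles at time $t'$. By (F2) this forces $\theta^R(t')\geq\beta$. This holds for all large $R$, which contradicts $t'<t_c$.

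\paragraph*{Finiteness.}
In the tree, let $g(s)$ be the probability that the root has collided by time $s$. Let $\kappa=\iint(|x-y|\wedge1)\,\mu_0(dx)\mu_0(dy)$, which is positive. On the event that the root has not collided, its velocity has a law that is dominated by $\mu_0$ and has mass $1-g(s)$. Hence $g'\geq\kappa-2g$ and $g(1)\geq\kappa/3$.

By Lemma \ref{spread}, the root collides at rate at least $\kappa^2/(72s)$ at any time $s\geq1$. So there is a $t$, independent of $R$, such that the number $J$ of collisions of the root up to time $t$ satisfies $\E J\geq3$. The intensity of these collisions is at most the speed of the root plus $\int|y|\,\mu_s^R(dy)$. Lemma \ref{fast} therefore gives $\E J^2\leq C$, uniformly in $R$.

A finite tree has mean degree less than $2$. By the mass transport principle \cite{AL}, $\E[J;\,|\cC^R(t)|<\infty]\leq2$. Thus $\E[J;\,|\cC^R(t)|=\infty]\geq1$, and the Cauchy--Schwarz inequality gives $\theta^R(t)\geq1/C$. Hence $t_c<\infty$.

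\paragraph*{Positivity.}
We use the second moment of a conserved quantity, as in \cite{Norris}. In Kac's process, let $\varphi(\cC)=\sum_{i\in\cC}(1+|v_i|^2)$. It is unchanged by internal collisions and additive under mergers. Two clusters merge at rate at most $\varphi(\cC)\varphi(\cC')/n$.

It follows that $\Sigma(t)=\frac1n\sum_{\cC}\varphi(\cC)^2\geq1$ is non-decreasing, with drift at most $\Sigma(t)^2$. So $\E[1/\Sigma(t)]\geq\E[1/\Sigma(0)]-t$. For $t>t_c$, the left-hand side tends to $0$ by (iii). Therefore
\[
t_c\geq\Big(\int(1+|v|^2)^2\mu_0(dv)\Big)^{-1}>0 .
\]
This completes the proof of Theorem \ref{main}.

\appendix
\section{Rare events}\label{rare}

In this appendix $R\geq1$ and $T\geq1$ are arbitrary. The first lemma is an elementary particle version of the propagation of Gaussian tails, which is due to Bobylev \cite{Bobylev} for the Boltzmann equation.

\begin{lem}\label{fast}
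There are constants $c,C>0$ such that $\int|v|^2e^{c|v|^2}\mu_t^R(dv)\leq C$ for all $R$ and all $t\leq T$. Moreover, in Kac's process, whp no speed exceeds $R_n/2$ during $[0,T]$.
\end{lem}

\begin{proof}
Consider Kac's process or any $R$-system. For constants $b_0,K>0$ to be chosen, let
\[
b(t)=b_0e^{-Kt},\qquad\psi(x)=xe^{b(t)x},\qquad x_i=|v_i(t)|^2,
\]
and set $\Psi=\frac1n\sum_i\psi(x_i)$ and $\Psi_1=\frac1n\sum_ix_i\psi(x_i)$.

The function $\psi$ is superadditive and collisions conserve energy. So a collision between $i$ and $j$ increases $n\Psi$ by at most
\[
\psi(x_i+x_j)-\psi(x_i)-\psi(x_j)=\psi(x_i)(e^{bx_j}-1)+\psi(x_j)(e^{bx_i}-1)\leq2b\,\psi(x_i)\psi(x_j).
\]
Its rate is at most $\frac1n\big(1+\frac{x_i+x_j}2\big)$. The drift of $\Psi$ is therefore at most $b\Psi^2+b\Psi\Psi_1-Kb\Psi_1$, which is at most $bK^2$ as long as $\Psi\leq K$. Stopping when $\Psi$ exceeds $K$, and using $\int_0^\infty bK^2=b_0K$, we obtain
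\[
\P\Big(\sup_{t\leq T}\Psi(t)>K\Big)\leq\frac{\E\Psi(0)}{K}+b_0 .
\]
Given $\eta>0$, this is at most $2\eta$ if $b_0$ is small and then $K$ is large, uniformly in $n$ and $R$.

For $\eta=1/4$, the law of large numbers (F2), applied to truncations of $\psi$, gives the first claim. If $\sup_t\Psi\leq K$, all squared speeds are at most $1+\log(nK)/b(T)=o(R_n^2)$. Since $\eta$ is arbitrary, the second claim follows.
\end{proof}

Let $\mu_t^*$ be the law of the velocity of the root at time $t$, restricted to the event that the root has already collided.

\begin{lem}\label{spread}
Every ball of radius $\rho$ has $\mu_t^*$-measure at most $2\rho t$. Consequently, if $\nu\leq\mu_t^*$ has mass at least $m$, then for all $x$
\[
\int(|x-y|\wedge1)\,\nu(dy)\geq\frac{m^2}{8\max(t,1)} .
\]
\end{lem}

\begin{proof}
After a collision with relative speed $2r$, the velocity of the root is uniform on a sphere of radius $r$. It falls in a given ball of radius $\rho$ with probability at most $\min(1,\rho^2/r^2)\leq\rho/r$. Collisions that send the root into this ball thus occur at rate at most $2\rho$. For the second claim, remove the ball of radius $m/(4\max(t,1))$ around $x$.
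\end{proof}

\begin{lem}\label{sprinkle}
Let $0\leq s<s+h\leq T$ and $\alpha,\rho\in(0,1]$. In the $R$-system, consider at most $J$ pairs $(B,B')$, chosen at time $s$, of disjoint sets of non-isolated particles with $|B|,|B'|\geq\alpha n$. The probability that, for one of these pairs, there is no collision between $B$ and $B'$ during $(s,s+h]$ is at most
\[
Je^{-\rho\alpha^2hn/2}+\frac{4\rho T+\Lambda/n}{\alpha^2}.
\]
\end{lem}

\begin{proof}
Let $\Pi(r)$ count the ordered pairs $i\neq j$ such that $j$ has collided by time $r$ and $|v_i(r)-v_j(r)|\leq\rho$. By (F1) and Lemma \ref{spread}, $\E\Pi(r)\leq n^2(2\rho T+\Lambda/n)$. By Markov's inequality, the second term bounds the probability that $\int_s^{s+h}\Pi>\alpha^2n^2h/2$.

Outside that event, the integrated collision rate between $B$ and $B'$ is at least $x=\rho\alpha^2hn/2$. The probability that a counting process does not jump while its compensator reaches $x$ is at most $e^{-x}$.
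\end{proof}

\section{Proof of Proposition \ref{small}}\label{explo}

Fix $t\in[t_-,T]$ and $R_0\leq R\leq R_n$.

\subsection*{Exploration of the tree}

A \emph{leg} $(i,s,v)$ is a particle $i$, known to be in the cluster at time $t$, whose rings have been revealed up to time $s$ and whose velocity at time $s$ is $v$. We start with the root at time $0$, and process the legs one at a time in order of creation. A step goes as follows.
\begin{itemize}
\item Reveal the first ring of $i$ in $(s,t]$. If there is none, delete the leg.
\item Otherwise let $r$ be its time and $j$ the partner. Reveal the backward cone of $(j,r)$: the rings of $j$ before $r$, the earlier rings of its partners, and so on, with all the initial velocities. Each particle $z$ of the cone is found through a ring at some time $r_z$, and its velocity just after $r_z$ is now known.
\item Replace the leg by $(i,r,v_i(r))$. If the ring at time $r$ is a collision, add the legs $(z,r_z,v_z(r_z))$ for $z=j$ and for every $z$ joined to $j$ by collisions inside the cone.
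\end{itemize}
Given what has been revealed, the legs evolve independently. The exploration ends if and only if $\cC^R(t)$ is finite, and this cluster then consists of the particles that have had a leg.

For a leg $(i,s,v)$, let $p=1-e^{-R(t-s)}$ be the probability that the step finds a ring. Let $q$ be the probability that the exploration started from this single leg ends. Clearly $q\geq1-p\geq e^{-RT}$.

The exploration is infinite if the first ring occurs at a time $r\geq t_*$ and is a collision with a partner whose cluster is already infinite. By \eqref{visible},
\begin{equation}\label{survive}
1-q\geq e^{-RT}\,\frac{\theta_0^2}{8T}\,\big(t-\max(s,t_*)\big)\geq\frac p\Lambda .
\end{equation}
For the last inequality we used $t-\max(s,t_*)\geq(t-s)(t_--t_*)/T$ and $p\leq R(t-s)$.

Let $\xi$ be the product of the values of $q$ over the new legs, divided by the value of $q$ for the processed leg. Then $\E\xi=1$ and $\xi\leq e^{RT}$. When there is no ring, $\xi=1/q$. So \eqref{survive} gives
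\[
\E(1-\xi)_+=\E(\xi-1)_+\geq(1-p)(1/q-1)\geq p/\Lambda .
\]
The variable $(1-\xi)_+$ vanishes outside an event of probability $p$. By the Cauchy--Schwarz inequality, $\E(1-\xi)_+^2\geq p/\Lambda$. Therefore
\begin{equation}\label{sqrt}
1-\E\sqrt\xi=\tfrac12\,\E(1-\sqrt\xi)^2\geq\tfrac18\,\E(1-\xi)_+^2\geq p/\Lambda .
\end{equation}

\subsection*{Exploration of the $R$-system}

We run the same procedure among the $n$ particles, and call a particle \emph{touched} once it has appeared. To scan a particle over a time interval, we draw rings at rate $R$, one after the other, with independent uniform labels in $\{1,\dots,n\}$. A drawn ring is a true ring of the system, unless that pair has already been examined at that time or the label is that of the scanned particle. In those cases it is fictitious, and its label is touched.

A \emph{clash} occurs when a drawn label is already touched. We then interrupt the step and create no leg. We delete the processed leg, and also the leg of the particle with that label if it has one.

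After each step, no revealed ring involves an untouched particle, or a particle with a leg after the time of that leg. Hence each step can be coupled with a step in the tree, and the two agree unless there is a clash. Particles with a leg belong to the true cluster. If the exploration ends without any clash, it has found the whole cluster.

Let $m$ be the number of touched particles before a step, and let $Y$ be the size of the cone in the corresponding step of the tree. Given that there is a ring, $Y$ is dominated by a geometric variable with mean $e^{RT}$. Given the step of the tree, a clash has probability at most $Y(m+Y)/n$. Define
\[
Z=\prod_{\text{current legs}}\sqrt q,\qquad W=e^{\delta m}Z .
\]
A step without a clash multiplies $W$ by $e^{\delta Y}\sqrt\xi$, with $Y=0$ if there is no ring. A step with a clash multiplies it by at most $e^{\delta Y}e^{RT}$, since at most two legs are deleted. For $\delta\leq e^{-RT}/4$, inequality \eqref{sqrt} shows that the expected factor is at most
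\[
1-\frac p{\Lambda_1}+p\Lambda_2\Big(\delta+\frac mn\Big),
\]
with $\Lambda_1,\Lambda_2$ of the form $e^{CR}$. We can therefore fix $\delta\geq1/\Lambda$ such that \emph{$W$ is a supermartingale as long as $m\leq\delta n$}. In the tree there are no clashes, and $W$ is a supermartingale at all times.

Start from a single leg, with at most $\delta n/2$ touched particles. Stop when no leg is left or when $m>\delta n$. If $m'$ particles have been touched in the meantime, optional stopping gives $\E[e^{\delta m'}Z]\leq1$. Since $Z=1$ when no leg is left,
\begin{equation}\label{die}
\P(\text{no leg is left and }m'\geq k)\leq e^{-\delta k},
\end{equation}
and the same holds in the tree.

If we stop because $m>\delta n$, then $m'\geq\delta n/2$. So $Z\leq e^{-\delta^2n/4}$, except with probability $e^{-\delta^2n/4}$. Each factor of $Z$ is at least $e^{-RT/2}$, so there are then at least $\alpha n$ legs, where $\alpha=\delta^2/(2RT)\geq1/\Lambda$.

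Set $\ell=\lfloor n^{1/1000}\rfloor$, and call a clash \emph{early} if it occurs among the first $\ell$ labels drawn. Outside an exceptional event of probability at most $e^{-\delta\ell}+e^{-\delta^2n/4}$, which is smaller than any power of $n$, one of the following happens:
\begin{enumerate}
\item there is an early clash;
\item the exploration ends without a clash after drawing fewer than $\ell$ labels, so that it has found the whole cluster, which is small;
\item the cluster has at least $\alpha n$ particles.
\end{enumerate}

\subsection*{Conclusion}

Explore from particle $1$. An early clash has probability at most $2\ell^2/n$. In case 2, a cluster of size at least $k$ requires $m'\geq k-1$. So \eqref{die} proves (a), and the moment bound follows since $S_1\leq k_n$.

The probability of case 2 is within $2\ell^2/n$ of the probability that the exploration of the tree ends after drawing fewer than $\ell$ labels. By \eqref{die}, the latter is within $e^{-\delta\ell}$ of $1-\theta^R(t)$. This proves (b).

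For (c), call a cluster \emph{intermediate} if its size lies in $(k_n,\alpha n)$. Draw $j=1000$ independent uniform particles and explore from each of them in turn, keeping the set of touched particles. A starting particle that is already touched counts as an early clash. After an early clash we discard all the legs and pass to the next particle. In cases 2 and 3 we stop altogether.

If all $j$ particles lie in intermediate clusters, then either all $j$ explorations have an early clash or one of them is exceptional. The first event has probability at most $(j(\ell+1)^2/n)^j$. On the other hand, if an intermediate cluster exists, all $j$ particles fall in it with probability at least $(k_n/n)^j$. Hence
\[
\P(\text{an intermediate cluster exists at time }t)\leq\Big(\frac{j(\ell+1)^2}{k_n}\Big)^j+n^{-7}\leq n^{-6}.
\]

Apply this on a grid that divides $[t_-,T]$ into $n^3$ equal cells. The total rate of rings is at most $nR$, so whp no cell contains two rings. The collision graph at any time in $[t_-,T]$ then equals the graph at some grid point. This proves (c).\qed

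\begin{thebibliography}{99}
\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, \emph{Electron. J. Probab.} 12 (2007), 1454--1508.
\bibitem{BR} A. D. Barbour and A. R\"ollin, Central limit theorems in the configuration model, \emph{Ann. Appl. Probab.} 29 (2019), 1046--1069.
\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.
\bibitem{Bobylev} A. V. Bobylev, Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems, \emph{J. Stat. Phys.} 88 (1997), 1183--1214.
\bibitem{EFL} N. Enriquez, G. Faraud and S. Lemaire, The process of fluctuations of the giant component of an Erd\H{o}s--R\'enyi graph, arXiv preprint, 2023.
\bibitem{FM} N. Fournier and C. Mouhot, On the well-posedness of the spatially homogeneous Boltzmann equation with a moderate angular singularity, \emph{Comm. Math. Phys.} 289 (2009), 803--824.
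\bibitem{GKSZ} A. Gabrielov, V. Keilis-Borok, Ya. Sinai and I. Zaliapin, Statistical properties of the cluster dynamics of the systems of statistical mechanics, in \emph{Boltzmann's Legacy}, Eur. Math. Soc., 2008.
\bibitem{GM} C. Graham and S. M\'el\'eard, Stochastic particle approximations for generalized Boltzmann models and convergence estimates, \emph{Ann. Probab.} 25 (1997), 115--132.
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{HP} D. Heydecker and R. I. A. Patterson, Bilinear coagulation equations, arXiv:1902.07686.
\bibitem{Kac} M. Kac, Foundations of kinetic theory, \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol. III (1956), 171--197.
\bibitem{MS} H. Ma and W. Sun, Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs, arXiv:2611.11193.
\bibitem{Norris} J. R. Norris, Cluster coagulation, \emph{Comm. Math. Phys.} 209 (2000), 407--435.
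\bibitem{PSW16} R. I. A. Patterson, S. Simonella and W. Wagner, Kinetic theory of cluster dynamics, \emph{Physica D} 335 (2016), 26--32.
\bibitem{PSW17} R. I. A. Patterson, S. Simonella and W. Wagner, A kinetic equation for the distribution of interaction clusters in rarefied gases, \emph{J. Stat. Phys.} 169 (2017), 126--167.
\bibitem{PY} M. D. Penrose and J. E. Yukich, Central limit theorems for some graphs in computational geometry, \emph{Ann. Appl. Probab.} 11 (2001), 1005--1041.
\bibitem{Pittel} B. Pittel, On tree census and the giant component in sparse random graphs, \emph{Random Structures Algorithms} 1 (1990), 311--342.
\bibitem{Seierstad} T. G. Seierstad, On the normality of giant components, \emph{Random Structures Algorithms} 43 (2013), 452--485.
\bibitem{Stepanov} V. E. Stepanov, On the probability of connectedness of a random graph $\mathcal G_m(t)$, \emph{Theory Probab. Appl.} 15 (1970), 55--67.
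\end{thebibliography}

\end{document}
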